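\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\title{A Short Undecidability Proof for a Universal Elementary Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\CORE}{\ensuremath{\mathrm{coRE}}}
\newcommand{\Ksat}[1]{\ensuremath{\mathsf K(#1)\text{-}\mathsf{SAT}}}
\newcommand{\tiling}{\ensuremath{\mathrm{Origin}\text{-}\mathrm{Tiling}}}
\newcommand{\fpath}{\hat\varphi^{\mathrm{path}}}
\newcommand{\ffork}{\hat\varphi^{\mathrm{fork}}}
\newcommand{\TS}{\mathcal T}

\newcommand{\decisionproblem}[3]{%
\begin{center}
\begin{tabular}{l@{\quad}l}
\textit{Problem:} & #1 \\
\textit{Input:} & #2 \\
\textit{Question:} & #3
\end{tabular}
\end{center}}

\begin{document}

\maketitle

\begin{abstract}
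Restricting the frames of a modal logic can make its satisfiability problem much harder. Hemaspaandra and Schnoor showed that a universal first-order sentence without equality is enough to make it \CORE-complete. We give a short proof of their theorem. Our sentence says that the endpoints of every path of two one-way edges are adjacent. This one condition both closes the squares of a grid and connects one world to the entire grid, so tiling reduces directly to satisfiability.
\end{abstract}

\section{Introduction}

Many familiar modal logics arise from conditions on frames, such as reflexivity, symmetry, or transitivity, that can be written as universal first-order sentences. Logics defined in this way are called universal elementary. The standard examples are decidable, but Hemaspaandra and Schnoor~\cite{HS11} constructed one whose satisfiability problem is \CORE-complete, although it has only one modal operator and its frame condition does not use equality. Kiero\'nski, Michaliszyn, and Otop~\cite{KMO11,MOK15} later found a simpler construction with three first-order variables. Our goal is to simplify the proof further.

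A reduction from tiling to such a logic has two tasks. It must arrange worlds into a grid, and it must let a formula evaluated at one world constrain all of that grid. The proofs in~\cite{HS11,KMO11} treat these tasks in turn. They first prove hardness of \emph{global} satisfiability, where the formula is required to hold everywhere. They then pass to a second class of frames, in which an extra world has access to all the others.

We show that both tasks are solved by the following weak form of transitivity:
\begin{quote}
\emph{If there are one-way edges from $x$ to $y$ and from $y$ to $z$, then there is an edge from $x$ to $z$ or from $z$ to $x$.}
\end{quote}
A modal formula can rule out either alternative. Ruling out the second gives a transitive edge, and such edges connect one world to the whole grid. Ruling out the first gives a directed triangle, and two such triangles form a square of the grid.

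Section~\ref{sect:previous} compares this argument with the earlier ones. The theorem is stated in Section~\ref{sect:main} and proved in Section~\ref{sect:proof}.

\section{Preliminaries}

Modal formulas are built from propositional variables with the Boolean connectives and the operator $\Box$, and $\Diamond$ stands for $\neg\Box\neg$. A \emph{frame} $(W,R)$ consists of a nonempty set $W$ of worlds and a set $R\subseteq W\times W$ of edges. If $xRy$, we call $y$ a \emph{successor} of $x$. The edge $xRy$ is \emph{one-way} if $yRx$ fails, and \emph{two-way} otherwise. A \emph{model} $M$ adds to a frame a truth value for each variable at each world. The relation $M,w\models\phi$ is defined as usual; in particular, $\Box\phi$ holds at $w$ when $\phi$ holds at all successors of $w$.

We use the notation of~\cite{HS11}. The \emph{basic frame language} is first-order logic with one binary relation symbol $R$ and no equality. Its formulas are marked with a hat. For a sentence $\hat\varphi$ of this language, a \emph{$\hat\varphi$-frame} is a frame satisfying $\hat\varphi$, and a \emph{$\hat\varphi$-model} is a model on such a frame. Each fixed $\hat\varphi$ gives a (local) satisfiability problem:

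\decisionproblem{$\Ksat{\hat\varphi}$}{A modal formula $\phi$}{Does $\phi$ hold at some world of some $\hat\varphi$-model?}

The class \CORE\ consists of the complements of recursively enumerable sets. Hardness refers to computable many-one reductions.

\section{Relation with previous work}\label{sect:previous}

Hemaspaandra~\cite{H96} gave a universal sentence with equality for which global satisfiability is undecidable. Hemaspaandra and Schnoor~\cite{HS11} simulate equality by two-way edges and find the grid in a quotient of the model. To get from global to local satisfiability, they restrict their grid conditions to reflexive worlds, and add conditions that connect an irreflexive \emph{universal world} to the reflexive ones.

The proof closest to ours is that of Kiero\'nski, Michaliszyn, and Otop~\cite{KMO11}. It needs no quotient. For global satisfiability it uses the sentence
\[
\ffork:=\forall xyz\,\big((xRy\wedge\neg yRx\wedge xRz\wedge\neg zRx)\rightarrow(yRz\vee zRy)\big).
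\]
We take several ideas from that proof. The frame condition applies only to one-way edges, so that two-way edges can be used to satisfy its unwanted instances. Periodic position labels select one disjunct of the condition by forbidding the other. Each square is closed with the help of a diagonal. From~\cite{HS11} we take the universal world and the variable $u$ that marks it; this is a relative of the spy-point technique of hybrid logic~\cite{BS95}.

The difference is that our condition concerns two \emph{consecutive} edges, where $\ffork$ concerns two edges with a common source. A universal world conflicts with $\ffork$: if one world has one-way edges to all grid points, then any two grid points must be adjacent. For local satisfiability, \cite{KMO11} therefore adopts the second stage of~\cite{HS11}. Our condition holds at a universal world, and it even produces the edges of that world. It still closes squares, provided the diagonals point backwards. The whole second stage thus disappears. We need no separate condition for the universal world, no distinction between reflexive and irreflexive worlds, no relativized grid condition, and no transfer between two classes of frames. The small price is that positions are counted modulo~$4$ instead of modulo~$3$. We also start from tiling with a prescribed tile at the origin, so Berger's theorem on unconstrained tilings~\cite{B66} is not needed.

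More recently, Michaliszyn~\cite{M26} proved that one cannot decide which universal sentences give decidable logics. His construction yields further undecidable examples, using auxiliary chains, a separate condition for the universal world, and a quotient. He also reports that in~\cite{MOK15}, the journal version of~\cite{KMO11}, a single clause suffices for local satisfiability. We accordingly claim no priority for the number of variables or clauses. The comparison of proofs above refers to the conference version; we have not compared our clause with the one attributed to the journal version.

\section{Main Result}\label{sect:main}

The frame condition from the introduction is the sentence
\[
\fpath:=\forall xyz\,\big((xRy\wedge\neg yRx\wedge yRz\wedge\neg zRy)\rightarrow(xRz\vee zRx)\big).
\]
It is a variant, for one-way edges, of the condition that defines quasi-transitive digraphs~\cite{BH95}. Since $\fpath$ is a universal sentence of the basic frame language, the following gives the main theorem of~\cite{HS11}.

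\begin{theorem}\label{thm:main}
$\Ksat{\fpath}$ is \CORE-complete.
\end{theorem}

The upper bound is routine. Let $\mathrm{ST}_x(\phi)$ be the standard translation of a modal formula $\phi$ into first-order logic (see~\cite{BRV01}). Then $\phi$ holds at no world of any $\fpath$-model exactly when $\fpath\rightarrow\neg\exists x\,\mathrm{ST}_x(\phi)$ is valid, and the valid first-order sentences are recursively enumerable. The next section proves hardness.

\section{Proof of the main result}\label{sect:proof}

\subsection{Tiling the grid}

Let $\zero=(0,0)$, and let $D=\set{a,b,c}$ consist of the three \emph{directions}
\[
a=(1,0),\qquad b=(0,1),\qquad c=(-1,-1).
\]
Since $a+b+c=\zero$, the sum of two distinct directions is the negative of the third.

A \emph{tiling system} $\TS=(T,t_0,C_a,C_b)$ consists of a finite set $T$ of tiles, a tile $t_0\in T$, and relations $C_a,C_b\subseteq T^2$. A \emph{tiling} is a function $\tau\colon\N^2\to T$ such that $\tau(\zero)=t_0$ and $(\tau(v),\tau(v+d))\in C_d$ for all $v\in\N^2$ and $d\in\set{a,b}$.

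\decisionproblem{\tiling}{A tiling system $\TS$}{Does $\TS$ have a tiling?}

The only result we use for hardness is the following classical one, which goes back to Wang~\cite{W63}; see also~\cite{H83,BGG97}. It is obtained by writing the successive configurations of a Turing machine into the rows, so that a tiling exists exactly when the machine runs forever.

\begin{theorem}\label{thm:tiling}
\tiling\ is \CORE-hard.
\end{theorem}

\subsection{Expressing the grid: The frame}

We first extend the grid to a $\fpath$-frame. Call a vector in $\Z^2$ \emph{even} if both of its coordinates are even.

\begin{definition}
The frame $G$ has the worlds $\N^2\cup\set{s}$, where $s$ is a new world. Its edges are $sRv$ for all $v\in\N^2$, and $vRv'$ for all $v,v'\in\N^2$ such that $v'-v$ is even or belongs to $D$.
\end{definition}

\begin{lemma}\label{lemma:frame}
$G$ is a $\fpath$-frame.
\end{lemma}

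\begin{proof}
Let $xRy$ and $yRz$ be one-way edges. No edge enters $s$, so $y,z\in\N^2$. If $x=s$, then $xRz$. Otherwise $d=y-x$ and $e=z-y$ belong to $D$, because edges with an even difference are two-way. If $d=e$, then $z-x=2d$ is even, so $xRz$. If $d\neq e$, then $x-z=-(d+e)$ is the third direction, so $zRx$.\qed
\end{proof}

\subsection{Expressing the grid: The modal formula}

Fix a tiling system $\TS=(T,t_0,C_a,C_b)$. We use a variable $u$, and variables $q_{t,v}$ for $t\in T$ and $v\in\Z^2$. \emph{In the subscripts of these variables, vectors are read modulo~$4$}, so there are only $16|T|$ of them. The intended meaning of $q_{t,v}$ is that the current world carries tile $t$ and has a position congruent to $v$. We write $p_v$ for $\bigvee_{t\in T}q_{t,v}$.

\begin{definition}
Let $\psi$ be the conjunction of the following formulas, where $v$ ranges over $\set{0,1,2,3}^2$:
\begin{align}
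&\Box\neg u, \label{eq:u}\\
&p_v\rightarrow\Diamond p_{v+d} &&\text{for } d\in\set{a,b}, \label{eq:succ}\\
&p_v\rightarrow\Box\neg p_{v-d} &&\text{for } d\in D, \label{eq:back}\\
&q_{t,v}\rightarrow\Box\neg q_{t',v+d} &&\text{for } d\in\set{a,b} \text{ and } (t,t')\in T^2\setminus C_d. \label{eq:match}
\end{align}
The reduction maps $\TS$ to
\[
f(\TS):=u\wedge\Diamond q_{t_0,\zero}\wedge\Box\psi\wedge\Box\Box\psi.
\]
\end{definition}

\begin{lemma}\label{lemma:complete}
If $\TS$ has a tiling, then $f(\TS)$ holds at a world of a $\fpath$-model.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. On the frame $G$, make $u$ true only at $s$, and make $q_{t,v}$ true exactly at those $w\in\N^2$ with $\tau(w)=t$ and $w\equiv v\pmod 4$. This is a $\fpath$-model by Lemma~\ref{lemma:frame}, and $s$ satisfies $u\wedge\Diamond q_{t_0,\zero}$. All edges end in $\N^2$, so $s$ satisfies $f(\TS)$ if every $w\in\N^2$ satisfies $\psi$.

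At $w$, formula~\eqref{eq:u} holds because no edge enters $s$, and \eqref{eq:succ} is witnessed by $w+a$ and $w+b$. Modulo~$4$, the six vectors $\pm a,\pm b,\pm c$ differ from each other and from all even vectors. Hence, for $d\in D$, no successor of $w$ is congruent to $w-d$, which gives~\eqref{eq:back}. For the same reason, no successor of $w$ other than $w+d$ is congruent to $w+d$. Since $\tau$ is a tiling, this gives~\eqref{eq:match}.\qed
\end{proof}

\subsection{\CORE-hardness of satisfiability}

For the converse, let $M$ be any $\fpath$-model with a world $s$ such that $M,s\models f(\TS)$. For $v\in\Z^2$, a \emph{$v$-cell} is a successor of $s$ that satisfies $p_v$. All cells satisfy $\psi$, and so do their successors. The next lemma uses each alternative in $\fpath$ once.

\begin{lemma}\label{lemma:cells}
The following hold for all $v\in\Z^2$.
\begin{enumerate}
\item[(i)] For $d\in\set{a,b}$, every $v$-cell has a successor that is a $(v+d)$-cell.
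\item[(ii)] Let $d,e\in D$ be distinct. If $x$ is a $v$-cell, $y$ is a $(v+d)$-cell, $z$ is a $(v+d+e)$-cell, and $xRy$ and $yRz$ hold, then $zRx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y$ be a $v$-cell. By~\eqref{eq:succ}, it has a successor $z$ that satisfies $p_{v+d}$. Both $y$ and $z$ satisfy $\psi$. As $u$ holds at $s$, formula~\eqref{eq:u} rules out $yRs$ and $zRs$. Formula~\eqref{eq:back} at $z$ rules out $zRy$. So $sRy$ and $yRz$ are one-way edges, and the only alternative left in $\fpath$ is $sRz$. Thus $z$ is a $(v+d)$-cell.

(ii) By~\eqref{eq:back} at $y$ and at $z$, the edges $xRy$ and $yRz$ are one-way. Since $d+e$ is the negative of a direction, \eqref{eq:back} at $x$ rules out $xRz$. The only alternative left in $\fpath$ is $zRx$.\qed
\end{proof}

\begin{lemma}\label{lemma:sound}
If $f(\TS)$ holds at a world of a $\fpath$-model, then $\TS$ has a tiling.
\end{lemma}

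\begin{proof}
Let $M$ and $s$ be as above. We choose a $v$-cell $w_v$ for each $v\in\N^2$; these worlds need not be distinct. Let $w_\zero$ be a successor of $s$ that satisfies $q_{t_0,\zero}$. Using Lemma~\ref{lemma:cells}(i), first choose the bottom row so that $w_vRw_{v+a}$ for all $v\in\N\times\set0$. Then extend each column upwards, so that $w_vRw_{v+b}$ for all $v\in\N^2$.

We claim that $w_vRw_{v+a}$ holds for all $v\in\N^2$. It holds in the bottom row, so by induction it suffices to pass from $v$ to $v+b$. We derive the two dashed edges below from the three solid ones.
\begin{center}
\begin{tikzpicture}[>=stealth,x=3cm,y=1.7cm]
\node (A) at (0,0) {$w_v$};
\node (B) at (1,0) {$w_{v+a}$};
\node (C) at (1,1) {$w_{v+a+b}$};
\node (E) at (0,1) {$w_{v+b}$};
\draw[->] (A) -- node[below] {$a$} (B);
\draw[->] (B) -- node[right] {$b$} (C);
\draw[->] (A) -- node[left] {$b$} (E);
\draw[->,dashed] (C) -- node[below right] {$c$} (A);
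\draw[->,dashed] (E) -- node[above] {$a$} (C);
\end{tikzpicture}
\end{center}
The path $w_v,\,w_{v+a},\,w_{v+a+b}$ has directions $a$ and $b$, so Lemma~\ref{lemma:cells}(ii) gives $w_{v+a+b}Rw_v$. Now $w_{v+a+b},\,w_v,\,w_{v+b}$ is a path with directions $c$ and $b$, so the same lemma gives $w_{v+b}Rw_{v+a+b}$. This proves the claim.

Since $w_v$ satisfies $p_v$, we can choose a tile $\tau(v)$ such that $w_v$ satisfies $q_{\tau(v),v}$, and we can take $\tau(\zero)=t_0$. For $d\in\set{a,b}$ we have $w_vRw_{v+d}$, so \eqref{eq:match} at $w_v$ implies $(\tau(v),\tau(v+d))\in C_d$. Hence $\tau$ is a tiling.\qed
\end{proof}

By Lemmas~\ref{lemma:complete} and~\ref{lemma:sound}, the computable function $f$ reduces \tiling\ to $\Ksat{\fpath}$. With Theorem~\ref{thm:tiling}, this shows \CORE-hardness and completes the proof of Theorem~\ref{thm:main}.

\end{document}
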